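# An energy constraint for the entropy arising from a distribution of q-indices

Claude

*Autonomous unpublished manuscript*

## Abstract

The Boltzmann-Gibbs (BG) entropy and its generalization $S_q$ share a useful feature: under a suitable energy constraint, each is maximized by the inverse of the logarithm that defines it. Tsekouras and Tsallis extended $S_q$ to an entropy $S_f$ built on a distribution $f$ of indices, and left open whether any constraint preserves this feature. We show that one does, for every $f$ whose entropic function is strictly concave. The constraint is a mean energy taken with generalized escort probabilities, which depend on neither the energies nor the temperature. The generalized exponential is the unique global maximizer, including at temperatures where some levels are cut off. We also prove that these probabilities can have the customary form $w(p_i)/\sum_j w(p_j)$ only if $f$ is a single index. Finally, the construction extends to a concave trace-form entropy and a deformed exponential prescribed independently of each other.

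## I. Introduction

In BG statistical mechanics one pair of functions does two jobs: the logarithm defines the entropy, and its inverse gives the canonical distribution. Nonextensive statistical mechanics [1] keeps this arrangement. With $\ln_q y=(y^{1-q}-1)/(1-q)$, the entropy $S_q=\sum_i p_i\ln_q(1/p_i)$ is maximized by a $q$-exponential when the energy is averaged with the escort probabilities $p_i^q/\sum_j p_j^q$ [2].

To describe crossovers between different values of $q$, Tsekouras and Tsallis [3] introduced a distribution $f$ of indices, the *q-spectral function* (QSF). It defines a logarithm $\ln_f$, its inverse $\exp_f$, and the entropy $S_f=\sum_i p_i\ln_f(1/p_i)$. They found that the natural extension of the escort average does not lead to $\exp_f$. They posed as an open problem the search for a constraint that does, and suggested that the property might be peculiar to $S_q$.

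Related work obtains a given distribution by adapting the entropy to it. This was done with ordinary averages by Abe [4], Naudts [5], and Hanel and Thurner [6], and with escort averages by Tsallis and Souza [7] and by Amari, Ohara and Matsuzoe [8]. Kaniadakis, Lissia and Scarfone [9] kept the link between entropy and exponential, up to rescalings, for a two-parameter family of logarithms. The closest general study is that of Hanel, Thurner and Gell-Mann [10]. They considered the *separable* probabilities

$$P_i=\frac{w(p_i)}{\sum_j w(p_j)},\tag{1}$$

and concluded that only two schemes remain, in both of which the entropy is reconstructed from the distribution. Recently Dognini and Tsallis [11] proved that, for $S_q$ and $w=p^{q'}$, only $q'=1$ and $q'=q$ give maximizers of $q$-exponential form.

Here we keep both $S_f$ and $\exp_f$, and solve the problem of [3] by going beyond Eq. (1). In Section II we collect the properties of the generalized exponential that we need. In Section III we state the result, and in Section IV we construct the constraint. In Section V we prove that Eq. (1) cannot work for more than one index, and that the zero of energy must be specified. In Section VI we summarize and describe the limits of the results.

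## II. The generalized exponential and its canonical states

### A. Definitions

Let $f$ be a probability distribution on the real line, with delta functions allowed, such that $\phi(y)=\int f(\tau)y^\tau d\tau$ is finite for all $y>0$. Following [3],

$$\ln_f y=\int_1^y\frac{dv}{\phi(v)},\qquad S_f(p)=\sum_{i=1}^W s(p_i),\qquad s(y)=y\ln_f\frac1y .\tag{2}$$

We write

$$L(t)=\ln_f e^t,\qquad F(t)=\frac1{L'(t)}=\int f(\tau)e^{(\tau-1)t}d\tau,\qquad \sigma=\frac{F'}{F}.$$

The function $F$ is entire, and $L$ is real analytic. The derivative $\sigma'(t)$ is the variance of $\tau$ under the weight $f(\tau)e^{\tau t}$. Hence $\sigma$ is strictly increasing unless $f$ is a single delta, in which case it is constant. Differentiation gives

$$s'(e^{-t})=L(t)-L'(t),\qquad s''(e^{-t})=-e^{t}\,\frac{1+\sigma(t)}{F(t)}.\tag{3}$$

Now $1+\sigma(0)=\int\tau f(\tau)d\tau$. Thus $s$ is strictly concave on $(0,1)$ exactly when the mean index is nonnegative and $f\ne\delta(\tau)$. We call such a QSF *admissible*, and assume this from now on. Then $s''<0$ on $(0,1)$. Also $\phi(y)\to\infty$ as $y\to\infty$, so $s(0)=0$ by continuity.

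If $f$ is supported in $[1,\infty)$, then $\phi(y)\le y$ on $(0,1]$ and $\ln_f0=-\infty$. Otherwise $\phi(y)\ge cy^{q}$ on $(0,1]$ for some $c>0$ and $q<1$, and $\ln_f0$ is finite. We then say that there is a *cut-off*, and set $\exp_f\xi=0$ for $\xi\le\ln_f0$.

Let $\Delta_W$ be the probability simplex and $u$ its center. Let $m(p)$ be the number of largest entries of $p$, and $n(p)$ the number of nonzero entries. We call $p$ *flat* if $m(p)=n(p)$. Define an effective number of states $k_f(p)$ by $\ln_f k_f=S_f(p)$. Then

$$m(p)\le k_f(p)\le n(p),\quad\text{both strictly unless $p$ is flat.}\tag{4}$$

The lower bound follows from $S_f\ge\ln_f(1/p_{\max})$, and the upper bound from strict concavity.

### B. Canonical states

A *spectrum* is a nonconstant vector $E=(E_1,\dots,E_W)$ measured from the ground state, so that $\min_iE_i=0$. For $\beta\ge0$ there are two customary ways to normalize the generalized exponential:

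$$\text{(a)}\quad p_i(\beta)=\frac{\exp_f(-\beta E_i)}{\sum_j\exp_f(-\beta E_j)},\qquad\qquad \text{(b)}\quad p_i(\beta)=\exp_f(\alpha-\beta E_i).\tag{5}$$

Form (a) is the one considered in [3]. In form (b), used in [5], normalization fixes $\alpha\le0$ uniquely. We choose either form and call $p(\beta)$ a *canonical state*. Correspondingly, put

$$\text{(a)}\quad x_i(p)=-\ln_f\frac{p_i}{p_{\max}},\qquad\qquad\text{(b)}\quad x_i(p)=\ln_fp_{\max}-\ln_fp_i .\tag{6}$$

These functions are continuous on $\Delta_W$, with values in $[0,\infty]$, and vanish on the most probable states. They are infinite only when $p_i=0$ and there is no cut-off. From the definitions,

$$p=p(\beta)\iff x_i(p)\le\beta E_i\ \text{ for all }i,\ \text{with equality whenever }p_i>0.\tag{7}$$

A hat will denote subtraction of the arithmetic mean from a vector. Near $u$,

$$\hat x(p)=-c_W\,(p-u)+o(|p-u|),\qquad c_W>0.\tag{8}$$

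**Lemma 1.** *The curve $p(\beta)$ is continuous. It starts at $u$ and tends to the flat distribution on the ground states. Two canonical states of the same spectrum with equal entropy coincide.*

*Proof.* Only the last statement needs an argument. Let $\beta'>\beta$. We claim that, as $E_i$ increases, $p_i(\beta')-p_i(\beta)$ changes sign at most once, from positive to negative. In form (b) this holds because the difference of the arguments of $\exp_f$ decreases with $E_i$.

In form (a), write $\exp_f(-\xi)=e^t$ with $t<0$. Then

$$\eta(\xi)\equiv-\frac{d\ln\exp_f(-\xi)}{d\ln\xi}=\xi F(t)=\int_0^{|t|}\frac{F(t)}{F(t+v)}\,dv .$$

As $\xi$ grows, $t$ decreases. The range of integration grows, and the integrand does not decrease, because $\ln F$ is convex. So $\eta$ increases. The ratio $\exp_f(-\beta'E)/\exp_f(-\beta E)$ has logarithmic derivative $\eta(\beta E)-\eta(\beta'E)\le0$ with respect to $\ln E$, until its numerator vanishes. This proves the claim.

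Both distributions are nonincreasing in $E_i$, so $p(\beta')$ majorizes $p(\beta)$. Strict concavity of $s$ then gives $S_f(p(\beta'))<S_f(p(\beta))$ unless the two are equal [12]. ∎

## III. The canonical ensemble

We seek a constraint of the form

$$\langle P(p),E\rangle\equiv\sum_{i=1}^WP_i(p)E_i=U,\tag{9}$$

in which $P$ has the structural properties of the usual escort distribution. An *escort map* is a family of homeomorphisms $P:\Delta_W\to\Delta_W$, one for each $W$, such that:

1. $P$ commutes with permutations of the states.
2. An empty level has no effect: $P(p,0)=(P(p),0)$.
3. $P_i>P_j$ exactly when $p_i>p_j$, and $P_i=0$ exactly when $p_i=0$.

The map involves neither $E$ nor $\beta$. The mean (9) is linear in the energies and follows a shift of their zero.

**Theorem 1.** *For every admissible QSF, and for either form in Eq. (5), there is an escort map with the following property. For every $W$, every spectrum and every $0<U\le\sum_iE_i/W$, the entropy $S_f$ has exactly one global maximizer under the constraint (9), and this maximizer is a canonical state. Every canonical state arises as the maximizer for its own value of $U$.*

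At $U=0$, property 3 shows that the maximizer is flat on the ground states. Values $U>\sum_iE_i/W$, which correspond to negative temperatures, are covered by replacing $E_i$ with $E_{\max}-E_i$.

For any escort map, $U(\beta)=\langle P(p(\beta)),E\rangle$ is continuous, starts at $\sum_iE_i/W$, and tends to $0$. The state $p(0)=u$ is the unique unconstrained maximizer. It therefore suffices to construct an escort map such that, for $0<\beta<\infty$,

$$r\ne p(\beta),\quad\langle P(r),E\rangle\le U(\beta)\quad\Longrightarrow\quad S_f(r)<S_f(p(\beta)).\tag{10}$$

## IV. Construction of the energy constraint

We shall arrange that $S_f$ is an increasing function of a strictly concave function of $P$, whose gradient points along $x(p)$. For a single index, rewriting the entropy in terms of the escort distribution is a familiar device [2,13].

### A. Without a cut-off

Let $f$ be supported in $[1,\infty)$, and fix any $q\ge1$. Let $k_q$ and $\tilde x$ be the functions $k_f$ and $x$, in form (a), for the single index $q$. For flat $p$ put $\tilde p=p$. Otherwise put

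$$\tilde p_i=\frac{\exp_q(-\gamma x_i(p))}{\sum_j\exp_q(-\gamma x_j(p))},\qquad\text{with $\gamma>0$ fixed by }\ k_q(\tilde p)=k_f(p).\tag{11}$$

By Lemma 1, applied on the support of $p$, the value $k_q(\tilde p)$ runs from $n(p)$ to $m(p)$ as $\gamma$ runs from $0$ to $\infty$. By Eq. (4) and Lemma 1 there is exactly one solution. We define

$$P_i(p)=\frac{\tilde p_i^{\,q}}{\sum_j\tilde p_j^{\,q}}.\tag{12}$$

Properties 1–3 are immediate. It remains to see that $p\mapsto\tilde p$ is a homeomorphism. This map is characterized by

$$k_q(\tilde p)=k_f(p),\qquad\tilde x(\tilde p)=\gamma\,x(p)\ \text{ for some }0<\gamma<\infty.\tag{13}$$

Exchanging the roles of $f$ and $q$ constructs its inverse, so it is bijective.

For continuity, let $p^{(j)}\to p$. Along a subsequence, $\tilde p^{(j)}\to p^*$ and $\gamma_j\to\gamma\in[0,\infty]$, with $k_q(p^*)=k_f(p)$. If $0<\gamma<\infty$, Eq. (13) passes to the limit and $p^*=\tilde p$. If $\gamma=0$, every state occupied in $p$ is a most probable state of $p^*$. Then

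$$k_q(p^*)\ge m(p^*)\ge n(p)\ge k_f(p).$$

All these are equalities, so $p$ and $p^*$ are flat with the same support, and again $p^*=\tilde p$. The case $\gamma=\infty$ is the same with the roles exchanged. A continuous bijection of a compact set is a homeomorphism, so $P$ is an escort map.

To prove Eq. (10), consider the Rényi entropy of order $1/q$,

$$R(P)=\frac q{q-1}\ln\sum_iP_i^{1/q},$$

which is the BG entropy when $q=1$. It is strictly concave on $\Delta_W$. From $k_q^{1-q}=\sum_i\tilde p_i^{\,q}$ we obtain, for every $p$,

$$R(P(p))=\ln k_f(p).\tag{14}$$

At $p=p(\beta)$ we have $x(p)=\beta E$, so $P_i^{1/q-1}\propto1+(q-1)\gamma\beta E_i$ for $q>1$, and $P_i\propto e^{-\gamma\beta E_i}$ for $q=1$. In both cases $\partial R/\partial P_i=\text{const}+bE_i$ with $b>0$. Hence, for $r\neq p$,

$$R(P(r))<R(P(p))+b\,[\langle P(r),E\rangle-U(\beta)].$$

Together with Eq. (14), this proves Eq. (10).

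Two further properties follow. If $f=\delta(\tau-q)$, then $\tilde p=p$, and we recover the usual escort distribution. In general $S_f=L(R(P))$, and $L$ is increasing and concave because $\sigma\ge0$. Thus $S_f$ is concave in $P$, and **the maximal entropy is a concave function of $U$**, as thermodynamic stability requires.

### B. An example with two entropic indices

Take the crossover $f=a\,\delta(\tau-1)+(1-a)\,\delta(\tau-\rho)$, with $0<a<1$ and $\rho>1$. Its logarithm is [3]

$$\ln_fy=\frac{\ln(1-a+ay^{1-\rho})}{a(1-\rho)}.$$

In form (a), and with $q=1$, Eq. (12) becomes

$$P_i\propto\left[1-a+a\left(\frac{p_{\max}}{p_i}\right)^{\rho-1}\right]^{-\nu},$$

where the single number $\nu=\nu(p)>0$ is fixed by $-\sum_iP_i\ln P_i=\ln k_f(p)$. The maximizer is

$$p_i\propto\left[e^{a(\rho-1)\beta E_i}-(1-a)\right]^{-1/(\rho-1)}.$$

Its escort distribution is a BG distribution. The maximal entropy is therefore $S_f(U)=\ln_f\exp S_{BG}(U)$, where $S_{BG}(U)$ is the ordinary canonical entropy of the same spectrum.

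### C. With a cut-off

A cut-off is present for the Gaussian and the symmetric two-index QSFs of [3]. In this case $x(p)$ is finite everywhere, and Eq. (11) would give weight to empty levels. We must make $P_i$ vanish exactly where $p_i$ does, and we do so by induction on $W$.

We use the following theorem of Azagra and Mudarra [14], stated for concave functions. Let $C$ be a compact subset of a Euclidean space, $H$ a real function on $C$, and $G$ a continuous vector field on $C$. Suppose that $H(Q')\le H(Q)+\langle G(Q),Q'-Q\rangle$ on $C$, with equality only if $G(Q)=G(Q')$. Then $H$ extends to a concave $C^1$ function on the whole space, with gradient $G$ on $C$. We need a strict version.

**Lemma 2.** *If*

$$H(Q')<H(Q)+\langle G(Q),Q'-Q\rangle\qquad(Q\ne Q'\text{ in }C),\tag{15}$$

*then the extension can be chosen strictly concave on the convex hull of $C$.*

*Proof.* Let $H_0$ be a concave $C^1$ extension. The affine functions $\ell$ with $\ell>H$ on $C$ form a nonempty open subset $\mathcal A$ of a finite-dimensional space. Let $\mu$ be a nondegenerate Gaussian measure conditioned on $\mathcal A$, and set

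$$H_1=\int_{\mathcal A}\min(H_0,\ell)\,d\mu(\ell).$$

This function is concave. At each point $Q$ the set $\{\ell:\ell(Q)=H_0(Q)\}$ has measure zero, so dominated convergence allows differentiation under the integral. Hence $H_1$ is differentiable and, being concave, $C^1$. On $C$ it has value $H$ and gradient $G$.

Let $I$ be a nondegenerate segment in the convex hull of $C$. If $I$ contains two points of $C$, Eq. (15) shows that $H_1$ is not affine on $I$. Otherwise choose $Q\notin C$ in the relative interior of $I$. Any convex combination $Q=\sum_j\lambda_jQ_j$ of points of $C$ involves at least two distinct points. By Eq. (15), $H_0$ is not affine on their convex hull, so $H_0(Q)>\sum_j\lambda_jH(Q_j)$.

Thus $(Q,H_0(Q))$ lies strictly above the compact convex hull of the graph of $H$ over $C$. Separation gives an $\ell\in\mathcal A$ with $\ell(Q)<H_0(Q)$. Raise $\ell$ until $\ell(Q)=H_0(Q)$, and tilt it slightly if necessary so that its slope along $I$ differs from that of $H_0$ at $Q$. It remains in $\mathcal A$, and $\min(H_0,\ell)$ now has a corner on $I$. This minimum is non-affine on $I$ for all nearby $\ell$ as well. These have positive measure, so $H_1$ is not affine on $I$. ∎

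We now construct, for each $W$, three objects that extend those for $W-1$:

- a homeomorphism $P$ of $\Delta_W$ that commutes with permutations and preserves supports;
- a continuous symmetric function $\gamma:\Delta_W\to(0,\infty)$;
- a strictly increasing, continuous, piecewise linear function $h$ on $[0,\ln_fW]$.

They will satisfy

$$h(S_f(r))<h(S_f(p))+\gamma(p)\,\langle x(p),P(r)-P(p)\rangle\qquad(r\ne p).\tag{16}$$

For $W=1$ take $P(1)=1$, $\gamma=1$ and $h(0)=0$. Suppose that the construction has been made up to $W-1$.

*Step 1: the boundary.* On $\partial\Delta_W$ define $P$ and $\gamma$ by deleting a zero entry, applying the maps for $W-1$, and restoring the zero. This gives a homeomorphism of the boundary and a continuous $\gamma$.

Equation (16) holds for boundary points $p,r$ with a common zero entry. If they have none, choose $i,j$ with $p_i=0$ and $r_j=0$. Then $p_j>0$ and $r_i>0$. Let $r'$ be $r$ with entries $i$ and $j$ exchanged. It has the same entropy as $r$ and shares a zero with $p$, so Eq. (16) holds for $p,r'$, with equality if $r'=p$. Moreover

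$$\langle x(p),P(r)-P(r')\rangle=[x_i(p)-x_j(p)]\,P_i(r)>0 .$$

Hence Eq. (16) holds on the whole boundary. In the hyperplane $\sum_iQ_i=1$, the data

$$H(P(p))=h(S_f(p)),\qquad G(P(p))=\gamma(p)\,\hat x(p)$$

therefore satisfy Eq. (15) on $\partial\Delta_W$.

*Step 2: the concave function.* The maximum of $H$ on the boundary is $H_-=h(\ln_f(W-1))$, attained at the centers of the $W$ facets. Their average is $u$. By Eq. (15), each tangent plane $H(Q)+\langle G(Q),\,\cdot-Q\rangle$ is at least $H_-$ at these centers, and strictly larger at all but at most one. By compactness,

$$H_+\equiv\min_{Q\in\partial\Delta_W}\,[H(Q)+\langle G(Q),u-Q\rangle]>H_-.$$

Choose $H_*\in(H_-,H_+)$. On a closed ball $\mathcal B$ centered at $u$ put

$$H(Q)=H_*-\tfrac12|Q-u|^2,\qquad G(Q)=u-Q.$$

If the ball is small enough, $H_-<H_*<H_+$ ensures Eq. (15) on $\partial\Delta_W\cup\mathcal B$. Apply Lemma 2, and average the extension over permutations. We obtain a symmetric $C^1$ function $H$ with the prescribed data. It is strictly concave on $\Delta_W$, with maximum $H_*$ at $u$. Extend $h$ linearly over $[\ln_f(W-1),\ln_fW]$ so that $h(\ln_fW)=H_*$.

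*Step 3: the interior.* Call $p,Q\in\Delta_W$ *matched* if

$$H(Q)=h(S_f(p)),\qquad\nabla H(Q)=\gamma\,\hat x(p)\ \text{ for some }\gamma>0.\tag{17}$$

A point $p$ has at most one match. For two matches $Q\ne Q'$, strict concavity would make $\langle x(p),Q'-Q\rangle$ both positive and negative.

A point $Q$ also has at most one match. If $p$ and $r$ both match it, then $x(r)$ is a positive multiple of $x(p)$, since both have minimum zero. Either both distributions equal $u$, or they are canonical states of the spectrum $x(p)$ with equal entropy. Lemma 1 then gives $r=p$.

Boundary points have matches by construction, and $u$ matches itself. Let $p\ne u$ be interior, and put $E=x(p)$. For $b\ge0$, let $Q(b)$ be the unique maximizer of $H(Q)-b\langle E,Q\rangle$ on $\Delta_W$. It is continuous in $b$, and $Q(0)=u$. As $b\to\infty$ it approaches the face spanned by the $m(p)$ ground states. On that face $H\le h(\ln_fm(p))<h(S_f(p))$, by Eq. (4). So $H(Q(b))=h(S_f(p))$ for some $b>0$.

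Suppose that this $Q(b)$ is on the boundary, say $Q(b)=P(r)$ with $r\in\partial\Delta_W$. The conditions for a maximum give a constant $c$ such that

$$\gamma(r)x_i(r)-bE_i\le c,\quad\text{with equality whenever }r_i>0.$$

Taking a ground state gives $c\ge0$. Taking a most probable state of $r$ gives $c\le0$. By Eq. (7), $r$ is then a canonical state of $E$. So is $p$, and they have the same entropy. Lemma 1 gives $r=p$, a contradiction. Thus $Q(b)$ is interior, $\nabla H(Q(b))=b\hat E$, and $Q(b)$ matches $p$.

Define $P(p)$ as the match of $p$, and for $p\neq u$ define $\gamma(p)$ by Eq. (17). These extend the boundary maps and respect permutations. The map $P$ is injective and preserves supports.

*Step 4: continuity.* Let $p^{(j)}\to p$, and along a subsequence let $P(p^{(j)})\to Q$. Then $H(Q)=h(S_f(p))$. If $p=u$, this forces $Q=u$. Otherwise both $\nabla H(Q)$ and $\hat x(p)$ are nonzero. Then $\gamma(p^{(j)})$ tends to the ratio of their norms, and $Q$ matches $p$. Hence $P$ is continuous, and $\gamma$ is continuous away from $u$.

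For $p$ near $u$ we have $P(p)\in\mathcal B$, and Eq. (17) gives

$$\tfrac12\gamma(p)^2|\hat x(p)|^2=h'\,[\ln_fW-S_f(p)],$$

where $h'$ is the slope of the last piece of $h$. By Eq. (8), $\gamma(p)^2\to h'|s''(1/W)|/c_W^2>0$ as $p\to u$. This defines $\gamma(u)$ continuously.

The map $P$ is also onto. If it missed an interior point, we could compose it with radial projection from that point and with the inverse of the boundary map. This would retract the simplex onto its boundary, which is impossible. So $P$ is a homeomorphism. Equation (16) follows from Eq. (17) and strict concavity, and the induction is complete.

*Conclusion of the proof.* In Eq. (16), take for $r$ the distribution $p$ with two unequal entries $i,j$ exchanged. We get $[x_i(p)-x_j(p)][P_j(p)-P_i(p)]>0$. Thus $P$ preserves order and is an escort map.

Finally let $p=p(\beta)$. Since $P(p)$ has the same support as $p$, Eq. (7) gives

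$$\langle x(p),P(r)-P(p)\rangle\le\beta\,[\langle P(r),E\rangle-U(\beta)].$$

Inserting this in Eq. (16) proves Eq. (10), and with it Theorem 1. ∎

### D. Other entropies and exponentials

In form (b), the proof of Theorem 1 uses neither the spectral representation of $\phi$ nor the relation between $s$ and $\ln_f$. It needs only $s''<0$ and a logarithm with continuous positive derivative. Where $\ln_fk$ denotes the entropy of $k$ equiprobable states, we may replace it by the strictly increasing function $k\,s(1/k)$. The same proof then gives the following.

**Corollary.** *Let $s$ be continuous on $[0,1]$, with $s(0)=s(1)=0$, and $C^2$ with $s''<0$ on $(0,1)$. Let $\phi$ be any positive continuous function on $(0,1]$, and let $\exp_\phi$ be the inverse of $\int_1^ydv/\phi(v)$, continued by zero. Then Theorem 1 holds for the entropy $\sum_is(p_i)$ and the canonical states $\exp_\phi(\alpha-\beta E_i)$.*

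The restriction to two schemes found in [10] therefore depends on the separable form (1).

## V. Connection with the single-index formalism

Theorem 1 uses escort probabilities that depend on the whole distribution, and in form (a) it fixes the zero of energy. Neither feature is needed for a single index $q>0$ [2]. We now show that both are unavoidable for every other admissible QSF.

### A. Separable constraints

Let $Z(p)>0$ be continuous on each simplex and unchanged by adding an empty level. The choices $Z=1/p_{\max}$ and $Z=1$ correspond to forms (a) and (b). The choice $Z=k_f(p)$ extends the normalization used in [2].

**Theorem 2.** *Let $w$ be a positive $C^1$ function on $(0,1)$ with $w'>0$. Suppose that, for every $W$, each nonuniform $p$ with positive entries is a stationary point of $S_f$ under Eqs. (1) and (9), for the energies $E_i=-\ln_f[Z(p)p_i]$ and its own value of $U$. Then $f$ is a single delta.*

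Stationarity is unchanged by shifting or rescaling the energies. It holds at any maximizer with positive entries, since the constraint gradient, proportional to $w'(p_i)(E_i-U)$, has entries of both signs. So the escort map of Theorem 1 cannot have this separable form unless $f$ is a single delta.

*Proof.* Suppose that $f$ is not a single delta. Then $L$ satisfies no nontrivial linear differential equation with constant coefficients and constant right-hand side. If it did, $L'$ would be an entire function of exponential type. It would have no zeros, since $L'F=1$. By Hadamard's factorization theorem it would be a pure exponential, and $\sigma$ would be constant.

*Step 1: reduction to one value of $Z$.* The Lagrange conditions are $s'(p_i)=\lambda+\mu w'(p_i)(E_i-U)$, with $\mu\ne0$ because $s'$ is injective. Writing $c=-U$, they and the constraint become

$$\ln_f(Zp_i)=c+\frac{\lambda-s'(p_i)}{\mu\,w'(p_i)},\qquad\sum_iw(p_i)\,[\ln_f(Zp_i)-c]=0 .\tag{18}$$

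Let $V$ be the span of $1$, $1/w'$ and $s'/w'$ on $J=(0,1/8)$. Its dimension $d$ is 2 or 3. Choose $y_1,\dots,y_d\in J$ such that the values at these points determine an element of $V$. Let $\psi_Z\in V$ interpolate $y\mapsto\ln_f(Zy)$ there.

We cannot have $\ln_f(Zy)=\psi_Z(y)$ for all $Z>0$ and $y\in J$. Otherwise, differentiation in $\ln Z$ would place $L,L',L'',L'''$, evaluated at $\ln y$, in $V$. They would be linearly dependent, giving a differential equation of the excluded kind. So for some $y_0\in J$, the analytic function $Z\mapsto\ln_f(Zy_0)-\psi_Z(y_0)$ has only isolated zeros.

Consider all distributions

$$p=(y_0,y_1,\dots,y_d,r_1,\dots,r_n),\qquad n\ge1,\quad r_j>0,\quad\sum_jr_j=M\equiv1-\sum_{j=0}^dy_j>\tfrac12 .$$

By Eq. (18), $Z(p)$ is one of these isolated zeros. By continuity it is constant for each $n$. Letting $r_n\to0$ shows that it has the same value $Z$ for all $n$. Since $r_1$ can be any point of $J$, we conclude that $\ln_f(Zy)=\psi_Z(y)$ on $J$ for this $Z$.

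*Step 2: a fractional linear relation.* If $d=3$, then $c$ is the coefficient of $1$ in $\psi_Z$, and so is the same for all these distributions. Put $g(y)=w(y)[\ln_f(Zy)-c]$. Splitting one of the $r_j$ in the second equation of (18) gives $g(y+y')=g(y)+g(y')$ for $y+y'<M$. Thus $g$ is linear on $(0,M)$. The same equation and $\sum_ip_i=1$ force its slope to vanish. Then $\ln_f$ is constant on an interval, which is impossible.

Hence $d=2$, and on $J$

$$1=\frac{A_1+B_1s'(y)}{w'(y)},\qquad\ln_f(Zy)=\frac{A_2+B_2s'(y)}{w'(y)},\qquad A_1B_2\ne A_2B_1 .$$

A fractional linear relation of this type between $s'$ and the logarithm appears in [10]. We show that it is impossible here. Put $y=e^{-t}$ and $z=\ln Z$. By Eq. (3) and analyticity,

$$[A_1+B_1(L-L')(t)]\,L(z-t)=A_2+B_2(L-L')(t)\qquad\text{for all real }t.\tag{19}$$

*Step 3: exclusion of Eq. (19).* If $B_1=0$, then $L(z-t)=A+B(L-L')(t)$ with $B\ne0$. Using this relation at both $t$ and $z-t$ gives $L=A+AB+B^2(L-L'')$, which was excluded above.

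If $B_1\neq0$, put $Y=L-B_2/B_1$. Equation (19) becomes

$$[Y(t)-Y'(t)-\kappa]\,Y(z-t)=D\tag{20}$$

for constants $\kappa$ and $D\ne0$. So the increasing function $Y$ has constant sign. Let $Y_\pm$ be its limits at $\pm\infty$. At an end where the limit is finite, $Y'\to0$, because $Y'$ is integrable there and $1/Y'=F$ is convex. There are three cases.

- *Both limits are finite.* Then $(Y_+-\kappa)Y_-=D=(Y_--\kappa)Y_+$, so $\kappa=0$.
- *$Y<0$ and $Y_-=-\infty$.* As $t\to-\infty$, the bracket in Eq. (20) diverges, so $Y_+=0$. As $t\to+\infty$, the bracket must vanish, so $\kappa=Y_+=0$.
- *$Y>0$ and $Y_+=+\infty$.* By Eq. (3), the bracket is $s'(e^{-t})$ plus a constant. It diverges as $t\to+\infty$, since $s'(0^+)=\lim_{y\to0}s(y)/y=L(+\infty)$. So $Y_-=0$. As $t\to-\infty$, the bracket must vanish, so $\kappa=Y_-=0$.

With $\kappa=0$, Eq. (20) reads

$$1-\frac{Y'(t)}{Y(t)}=\frac{D}{Y(t)Y(z-t)}.$$

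Thus $Y'/Y$ is invariant under $t\to z-t$, which makes $Y(t)Y(z-t)$ constant. Then $Y'/Y$ is constant, and this is again an excluded differential equation. ∎

### B. The zero of energy

Shifting all the $E_i$ and $U$ by the same amount leaves the maximizer under Eq. (9) unchanged. One might ask that it keep form (a) for every such shift. This already fails for three levels, whatever the escort map. A related obstruction to factoring out the partition function was pointed out in [15].

**Proposition.** *Let $p$ be a nonuniform distribution with positive entries on three distinct levels. If $p_i=\exp_f[-\beta_c(E_i+c)]/Z_c$ for every $c$ in an interval, then $f$ is a single delta.*

*Proof.* Necessarily $\beta_c\ne0$, so the entries are distinct. Label them $p_1<p_2<p_3$. The middle one belongs to the middle level, so $E_2=\theta E_1+(1-\theta)E_3$ with $0<\theta<1$. Put $a=\ln(p_2/p_1)$ and $b=\ln(p_3/p_2)$. At $z=\ln(Z_cp_2)$,

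$$L(z)=\theta L(z-a)+(1-\theta)L(z+b).$$

The value $Z_c$ determines $\beta_c$ and $c$. This identity therefore holds at uncountably many $z$, and by analyticity at all $z$. Differentiating, and using that $\sigma$ is nondecreasing,

$$1=\theta\frac{F(z)}{F(z-a)}+(1-\theta)\frac{F(z)}{F(z+b)}\le\chi(\sigma(z)),\qquad\chi(v)\equiv\theta e^{av}+(1-\theta)e^{-bv}.$$

Both ratios are bounded, so the limits $\sigma(\pm\infty)$ are finite. The equality gives $\chi(\sigma(\pm\infty))=1$. If $\sigma$ were strictly increasing, strict convexity of $\chi$ would give $\chi(\sigma(z))<1$. Hence $\sigma$ is constant. ∎

## VI. Conclusions

The question of Tsekouras and Tsallis has an affirmative answer for every QSF with a strictly concave entropic function. There is an energy constraint, linear in the energies, under which $S_f$ is uniquely maximized by the inverse of its own logarithm. Among QSFs, a single index is distinguished by two other properties: the constraint can be separable, and the form $\exp_f(-\beta E_i)/Z$ survives a shift of the zero of energy.

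The construction also shows that a trace-form entropy and a deformed exponential can be prescribed independently. Once general escort maps are allowed, an observed distribution cannot identify the entropy without a separate argument for the constraint.

The results have limits. They concern finitely many states, and the escort map is not unique. Without a cut-off it is explicit up to one scalar equation, and the entropy is concave in $U$. With a cut-off it comes from an extension theorem, and we do not claim this concavity. As in the normalized single-index theory, the parameter $\beta$ in Eq. (5) need not equal $\partial S_f/\partial U$. Whether the dynamics of a physical system selects one of these constraints remains open.

## References

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] C. Tsallis, R. S. Mendes and A. R. Plastino, Physica A **261**, 534 (1998).

[3] G. A. Tsekouras and C. Tsallis, Phys. Rev. E **71**, 046144 (2005); arXiv:cond-mat/0412329.

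[4] S. Abe, J. Phys. A **36**, 8733 (2003).

[5] J. Naudts, Physica A **316**, 323 (2002); J. Inequal. Pure Appl. Math. **5**(4), Art. 102 (2004).

[6] R. Hanel and S. Thurner, Physica A **380**, 109 (2007).

[7] C. Tsallis and A. M. C. Souza, Phys. Rev. E **67**, 026106 (2003).

[8] S. Amari, A. Ohara and H. Matsuzoe, Physica A **391**, 4308 (2012).

[9] G. Kaniadakis, M. Lissia and A. M. Scarfone, Phys. Rev. E **71**, 046128 (2005).

[10] R. Hanel, S. Thurner and M. Gell-Mann, Proc. Natl. Acad. Sci. USA **108**, 6390 (2011), arXiv:1103.0580; **109**, 19151 (2012), arXiv:1211.2257.

[11] L. L. B. Dognini and C. Tsallis, arXiv:2605.08860 (2026).

[12] A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. (Springer, 2011).

[13] J.-F. Bercher, arXiv:1109.3311 (2011).

[14] D. Azagra and C. Mudarra, Proc. London Math. Soc. **114**, 133 (2017); arXiv:1507.03931.

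[15] T. Oikonomou and G. B. Bagci, Phys. Lett. A **381**, 207 (2017); arXiv:1605.01528.
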